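\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\proofend}{\hfill$\Box$\par\medskip}

\begin{document}

\title{A short proof of stability in a market\\ with rigid and flexible agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The RiFle game of Eriksson and Karlander contains both the marriage model
and the assignment model. Its main theorem says that a stable outcome always
exists. We prove this in two paragraphs, by one finite subcover and one
extremal choice, with no algorithm and no passage to a limit. We also shorten
the proof that the stable outcomes of a non-degenerate game form a complete
lattice.

\medskip\centerline{\bf R\'esum\'e}

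Le jeu RiFle d'Eriksson et Karlander englobe le mod\`ele des mariages et celui
de l'affectation. Nous montrons qu'il admet toujours une issue stable, au moyen
d'un sous-recouvrement fini et d'un choix extr\'emal, sans algorithme ni passage
\`a la limite. Nous abr\'egeons aussi la preuve du th\'eor\`eme de treillis dans
le cas non d\'eg\'en\'er\'e.
\end{abstract}

\noindent
{\bf Keywords. } stable matching, assignment game, contract, compactness, lattice

\section{Introduction}
Two classical models describe how agents from two sides of a market form pairs.
In the marriage model of Gale and Shapley (1962) the terms of each possible
partnership are fixed beforehand. In the assignment game of Shapley and Shubik
(1972) the partners divide their earnings as they please. In both, one looks
for a {\em stable} outcome, which no two agents can improve upon together.

Eriksson and Karlander (2000) let the two kinds of behavior occur in one
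market, the {\em RiFle game}, where some agents are rigid and the others
flexible. They proved that a stable outcome exists and that, under a
non-degeneracy condition, the stable outcomes form a complete lattice. Their
existence proof runs an auction with three subprocesses on integer data and
then reaches real data by approximation.

Several other proofs have appeared. Sotomayor (2000) gave a nonconstructive
one. Hochst\"attler, Jin and Nickel (2005) found a polynomial algorithm, and
Fujishige and Tamura (2006) placed the game within discrete convex analysis.
Existence also follows from general theorems on two-sided markets, such as that
of Kaneko (1982), which rests on Scarf's theorem, and that of Garrido-Lucero
and Laraki (2020), which rests on an approximate auction.

Our starting point is that a counterexample would supply its own finite model.
If every outcome were blocked, then by compactness finitely many contracts
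would do all the blocking. An extremal argument, which Sotomayor (1996) devised
for the marriage model, shows that no finite set of contracts can do so. We
give this argument in full, and the paper uses no earlier result on matchings.

\section{The model}
We recall the RiFle game and its notion of stability.

\subsection{Rigid and flexible agents}
The agents form two sets $P=\{p_1,\dots,p_n\}$ and $Q=\{q_1,\dots,q_n\}$. Each
pair $(p_i,q_j)$ has real {\em prescribed shares} $\beta_{ij}\ge0$ for $p_i$
and $\gamma_{ij}\ge0$ for $q_j$. Their sum $\alpha_{ij}$ is the
{\em productivity} of the pair. Each agent is labeled {\em rigid} or
{\em flexible}. A pair is {\em flexible} if both its members are, and otherwise
it is {\em rigid}. With only rigid agents we have the marriage model, and with
only flexible agents the assignment game.

A {\em matching} is a set of disjoint pairs, and an agent who belongs to none
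of them is {\em single}. We allow {\em reservation prices} $u_i^r\ge0$ and
$v_j^r\ge0$ for staying single. Eriksson and Karlander take these to be zero in
their definition of stability and represent other values by dummy partners.
We carry them along directly.

\subsection{Stability}
\begin{defi}\label{df:stable}
{\em An {\em outcome} $(\bar u,\bar v;\mu)$ consists of a matching $\mu$ and
real payoffs $u_i$ to $p_i$ and $v_j$ to $q_j$. It is {\em stable} if the
following conditions hold.
\begin{enumerate}
\item Every agent gets at least his reservation price.
\item In a rigid pair of $\mu$, each member gets at least his prescribed
share, and a rigid member gets exactly that share.
\item The payoffs add up to the productivities of the pairs of $\mu$ plus the
reservation prices of the single agents.
\item For every flexible pair, $u_i+v_j\ge\alpha_{ij}$. For every rigid pair,
$u_i\ge\beta_{ij}$ or $v_j\ge\gamma_{ij}$.
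\end{enumerate}}
\end{defi}

\section{Summary of results}
We prove the following statements for arbitrary real data. The numbers in
parentheses refer to the arXiv version of Eriksson and Karlander's paper.
\begin{enumerate}
\item Every RiFle game has a stable outcome (their Theorem 5.1).
\item In a non-degenerate game the stable outcomes form a complete lattice,
with a unique optimal outcome for each side (their Theorems 6.3 and 6.9).
\end{enumerate}
The first is the main result, and its proof is contained in Sections
\ref{sc:contracts} and \ref{sc:exist}. The second is proved in Section
\ref{sc:lattice}. Since we do not use their auction, we do not discuss which
outcome it finds.

\subsection{A comparison with earlier proofs}
The shortest earlier route to existence that we have seen goes through a small
unit of money. It dates back to Crawford and Knoer (1981) and Demange, Gale and
Sotomayor (1986), and it is carried out for compact sets of contracts, and thus
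in effect for the RiFle game, by Garrido-Lucero and Laraki (2020, Theorem 1).
One defines $\varepsilon$-stability, sets up an auction with increment
$\varepsilon$, proves that it stops, proves that its output is
$\varepsilon$-stable, extracts a convergent subsequence as $\varepsilon\to0$,
and checks that the limit is stable.

Our proof uses compactness at the start instead of at the end. The finite set
of contracts then does not have to be constructed, and it does not have to
approximate anything. There is no tolerance, no second notion of stability, no
process to analyze and no limit to check. All that remains is one exchange of
a contract.

The ingredients themselves are not new. Maximizing the welfare of one side
while tolerating blocks by single agents of the other side is Sotomayor's
(1996) idea; see Danilov (2025) for an account of it and of the exchange step.
That blocking is an open condition underlies the limit arguments above, and
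Greinecker and Vocke (2026) use it to pass from finite to infinite sets of
contracts by weak convergence. Our contribution is to join the two ideas by a
finite subcover.

For the lattice theorem we follow Eriksson and Karlander in superimposing two
matchings, in the tradition of Knuth (1976) and Demange and Gale (1985). Here
the gain is more modest: we direct the edges by the matching they come from,
and a single lemma on signs then does the work.

\section{Stable outcomes as sets of contracts}\label{sc:contracts}
A {\em contract} is a quadruple $(p_i,q_j,x,y)$ with
\[
x\ge u_i^r,\qquad y\ge v_j^r,\qquad x+y=\alpha_{ij},
\]
and with $(x,y)=(\beta_{ij},\gamma_{ij})$ if the pair is rigid. An
{\em allocation} is a set of contracts no two of which share an agent. We
identify it with the outcome in which these pairs are matched and paid $x$ and
$y$, while single agents get their reservation prices. The contract
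$(p_i,q_j,x,y)$ {\em blocks} an outcome if $x>u_i$ and $y>v_j$.

\begin{propo}\label{pr:contracts}
The stable outcomes are the allocations that no contract blocks.
\end{propo}
\proof
Given condition 1 of Definition \ref{df:stable}, condition 4 says exactly that
no contract blocks. This is immediate for a rigid pair. A flexible pair can
block only if $u_i+v_j<\alpha_{ij}$, and in that case it does so by sharing the
difference equally.

Every allocation satisfies conditions 1--3. Conversely, in a stable outcome
each matched pair gets at least its productivity, by 2 or 4, and each single
agent at least his reservation price, by 1. Condition 3 forces equality
throughout, and then by 2 the matched rigid pairs get their prescribed shares.
So the outcome is an allocation.
\proofend

\section{Every RiFle game has a stable outcome}\label{sc:exist}
We come to the main result.

\begin{theo}\label{th:exist}
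Every RiFle game has a stable outcome.
\end{theo}
\proof
Suppose not, so that every allocation is blocked. The allocations with a given
matching form a compact set, because the contracts of a pair form a closed
segment, a point or the empty set. Each contract blocks a relatively open part
of this set, and there are finitely many matchings. Hence there is a
{\em finite} set $K$ of contracts such that every allocation is blocked by a
member of $K$.

Call an allocation $M\subseteq K$ {\em calm} if every member of $K$ that blocks
$M$ has a $P$-agent who is single in $M$. The empty allocation is calm. Choose
a calm $M$ with $\sum_k v_k$ as large as possible. Among the members of $K$ that
block $M$, choose $c=(p_i,q_j,x,y)$ with $x$ as large as possible. Since $p_i$
is single, we get an allocation $M'\subseteq K$ by adding $c$ and removing the
old contract of $q_j$, if he has one. This raises $v_j$ and changes no other
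$Q$-payoff, so $M'$ is not calm: it is blocked by some $c'\in K$ whose
$P$-agent is matched in $M'$. Neither agent of $c'$ gets less in $M'$ than in
$M$, so $c'$ blocks $M$ too. Its $P$-agent is therefore single in $M$ and
matched in $M'$, which means that he is $p_i$. As $c'$ blocks $M'$, it pays
$p_i$ more than $x$, contrary to the choice of $c$.
\proofend

{\bf Remark. } When the reservation prices are zero, we may also require that
everybody be matched. Just pair off the single agents at their prescribed
shares. No payoff falls, so no contract begins to block.

\subsection{What the finite set is for}
The exchange step fails if $K$ is replaced by the set of all contracts. Take
$n=3$, flexible agents, zero reservation prices, and productivities
$\alpha_{i1}=\alpha_{i2}=1$ and $\alpha_{i3}=0$ for all $i$. For $0\le t<1$, the
allocation consisting of $(p_1,q_1,1-t,t)$ and $(p_2,q_2,1-t,t)$ is blocked only
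by contracts of the single agent $p_3$. But none of these is best for him, and
if he outbids for one of $q_1,q_2$, he then blocks with the other. This is why
exact auctions have to raise the prices of whole sets of agents at once. Within
a finite set $K$, a best blocking contract is always available.

\section{The non-degenerate case}\label{sc:lattice}
We now turn to the structure of the set of stable outcomes. The following
condition is that of Eriksson and Karlander.

\begin{defi}
{\em A nonempty set $C$ of agents is {\em forced} under a matching $\mu$ if no
flexible pair of $\mu$ has exactly one member in $C$. Its {\em forced payoff}
is then the sum of the prescribed shares of its matched members and the
reservation prices of its single members.

The game is {\em non-degenerate} if, for all matchings $\mu$ and $\mu'$ and
every set $C$ that is minimal among those forced under both, equality of the
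two forced payoffs implies that $\mu$ and $\mu'$ {\em agree} on $C$. This means
that each member of $C$ has the same partner in both or is single in both.}
\end{defi}

\subsection{Recovering the matching}
Non-degeneracy will be used only through the next lemma.

\begin{lemma}\label{lm:agree}
Consider two allocations in a non-degenerate game. If $C$ is forced under both
matchings, and each member of $C$ gets the same payoff in both allocations,
then the matchings agree on $C$.
\end{lemma}
\proof
Link two agents if they form a flexible pair of either matching. The sets
forced under both matchings are the nonempty unions of components of this
graph, so $C$ is a union of minimal ones. In an allocation, the total paid to a
forced set is its forced payoff. Thus non-degeneracy applies to each of these
minimal sets.
\proofend

With $C=P\cup Q$, we see that a stable outcome is determined by its payoffs. We
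therefore get a partial order on the stable outcomes by writing $M\ge_P M'$
when $u_i\ge u'_i$ and $v_j\le v'_j$ for all $i$ and $j$.

\subsection{Joins and meets}
\begin{theo}\label{th:lattice}
In a non-degenerate game the stable outcomes form a lattice under $\ge_P$. The
join of $M$ and $M'$ pays $\max(u_i,u'_i)$ and $\min(v_j,v'_j)$, and the meet
pays $\min(u_i,u'_i)$ and $\max(v_j,v'_j)$.
\end{theo}

Fix stable outcomes $M$ and $M'$ with matchings $\mu$ and $\mu'$, and put
\[
d(p_i)=u_i-u'_i,\qquad d(q_j)=v'_j-v_j .
\]
Draw an arc $p_i\to q_j$ for each pair of $\mu$ and an arc $q_j\to p_i$ for
each pair of $\mu'$. At most one arc enters and at most one leaves each agent,
so the components are directed paths and cycles. A pair common to both
matchings gives a cycle of length two. We note three facts.
\begin{enumerate}
\item[(a)] {\em No arc $a\to b$ has $d(a)>0>d(b)$.} Otherwise its contract
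would block the other outcome.
\item[(b)] {\em An arc $a\to b$ of a flexible pair has $d(a)\le d(b)$.} Indeed,
the pair gets exactly its productivity in the outcome that the arc comes from,
and at least as much in the other.
\item[(c)] {\em The first agent of a path has $d\ge0$, and the last has
$d\le0$.} Indeed, such an agent gets his reservation price in the outcome that
lacks the arc in question, and at least as much in the other.
\end{enumerate}

\begin{lemma}\label{lm:signs}
In a non-degenerate game, each component is either an isolated agent or a cycle
on which $d\ge0$ throughout or $d\le0$ throughout.
\end{lemma}
\proof
Take a component that is a path, or a cycle on which $d$ has both positive and
negative values. List the signs of $d$ along it, and for a path add an extra
$+$ in front and an extra $-$ at the end. In either case we find a $+$ followed
by a string of zeros and then a $-$. By (a) and (c) the string is not empty.
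Let $C$ be the set of its agents.

Along an arc that enters or leaves $C$ the value of $d$ falls, so by (b) the
arc comes from a rigid pair. Hence $C$ is forced under both matchings, and by
Lemma \ref{lm:agree} they agree on $C$. So an agent $z\in C$ is isolated or
lies on a cycle of length two. Such a cycle cannot carry both signs, since
$d(z)=0$. Thus the component is the isolated agent $z$.
\proofend

In particular, the same agents are single in all stable outcomes.

\medskip\noindent{\sc Proof of Theorem \ref{th:lattice}. }
Take the contracts of $M$ on the components where $d\ge0$ throughout, and those
of $M'$ on the others. By Lemma \ref{lm:signs}, this allocation pays
$\max(u_i,u'_i)$ and $\min(v_j,v'_j)$. A contract $(p_i,q_j,x,y)$ that blocked
it would have $x$ above both $u_i$ and $u'_i$, and $y$ above one of $v_j$ and
$v'_j$, so it would block $M$ or $M'$. Hence the allocation is stable, and its
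payoffs show that it is the least upper bound. The opposite choice on each
component gives the meet in the same way.
\proofend

\subsection{Completeness}
\begin{theo}\label{th:complete}
In a non-degenerate game the lattice of stable outcomes is complete. Its
greatest and least elements are the unique $P$-optimal and $Q$-optimal stable
outcomes.
\end{theo}
\proof
Identify stable outcomes with their payoff vectors. They form a compact set
$S$, since the unblocked allocations with a given matching form a closed subset
of a compact set. By Theorem \ref{th:exist}, $S$ is not empty.

The continuous function $\sum_i u_i-\sum_j v_j$ is strictly increasing in
$\ge_P$. On a nonempty compact sublattice it attains a maximum, and the
maximizer is the greatest element, since joining it with any other element
cannot increase the function. Likewise the minimizer is the least element. This
applies first to $S$. It then applies to the upper bounds in $S$ of any subset,
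and to its lower bounds, so every subset has a supremum and an infimum.
\proofend

{\bf Remark. } With zero reservation prices one may prefer to admit only
perfect matchings, both in outcomes and in the non-degeneracy condition. The
proofs still apply. Existence is given by the remark after Theorem
\ref{th:exist}, non-degeneracy is used only for the two matchings being
compared, and the join and meet of perfect matchings are perfect.

\section{Concluding remarks}
The proof of Theorem \ref{th:exist} never distinguishes rigid pairs from
flexible ones, and it does not use the linearity of payoffs. It needs only that
each pair has a compact set of contracts, each paying at least the reservation
prices. The same two paragraphs therefore cover bounded salaries and continuous
utility functions on compact sets of terms, and they reprove the general
existence theorem of Garrido-Lucero and Laraki.

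What the proof does not provide is a way of computing a stable outcome, since
the set $K$ exists only under a false assumption. For that purpose the
algorithms cited in the introduction are still needed.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
\item V. P. Crawford and E. M. Knoer (1981), Job matching with heterogeneous
firms and workers, {\em Econometrica} 49, 437--450.
\item V. I. Danilov (2025), On the existence of stable contract systems,
arXiv:2505.12721.
\item G. Demange and D. Gale (1985), The strategy structure of two-sided
matching markets, {\em Econometrica} 53, 873--888.
\item G. Demange, D. Gale and M. Sotomayor (1986), Multi-item auctions,
{\em J. Political Economy} 94, 863--872.
\item K. Eriksson and J. Karlander (2000), Stable matching in a common
generalization of the marriage and assignment models, {\em Discrete Math.} 217,
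135--156; arXiv:math/9801096.
\item S. Fujishige and A. Tamura (2006), A general two-sided matching market
with discrete concave utility functions, {\em Discrete Appl. Math.} 154,
950--970.
\item D. Gale and L. S. Shapley (1962), College admissions and the stability of
marriage, {\em Amer. Math. Monthly} 69, 9--15.
\item F. Garrido-Lucero and R. Laraki (2020), Stable matching games,
arXiv:2008.01680 (we refer to the revised version).
\item M. Greinecker and K. Vocke (2026), Many-to-many stable matching in large
economies, arXiv:2604.26902.
\item W. Hochst\"attler, H. Jin and R. Nickel (2005), The Hungarian method in a
mixed matching market, Technical Report feu-dmo004.05, FernUniversit\"at in
Hagen.
\item M. Kaneko (1982), The central assignment game and the assignment markets,
{\em J. Math. Economics} 10, 205--232.
\item D. E. Knuth (1976), {\em Mariages stables}, Les Presses de
l'Universit\'e de Montr\'eal.
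\item L. S. Shapley and M. Shubik (1972), The assignment game I: the core,
{\em Internat. J. Game Theory} 1, 111--130.
\item M. Sotomayor (1996), A non-constructive elementary proof of the existence
of stable marriages, {\em Games Econom. Behav.} 13, 135--137.
\item M. Sotomayor (2000), Existence of stable outcomes and the lattice
property for a unified matching market, {\em Math. Social Sci.} 39, 119--132.
\end{list}

\end{document}
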